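\documentclass[12pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title{The number of positive normalized solutions of weakly coupled nonlinear Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the positive solutions, with both masses prescribed, of
\[
-\Delta u_i+\la_iu_i=\mu_iu_i^{p_i-1}+\beta r_iu_i^{r_i-1}u_j^{r_j}\quad\text{in }\R^N,\qquad\{i,j\}=\{1,2\},
\]
for small $\beta>0$. Gou and Jeanjean found two solutions in two ranges of exponents, under additional restrictions. In the range $p_1,p_2<2+\frac4N<r_1+r_2$ we remove these restrictions for all $N\ge1$, as they conjectured, and we show that there may be exactly two radially decreasing solutions. In the range $r_1+r_2<2+\frac4N<p_1,p_2$ we obtain, for all masses, at least $\nu$ solutions, where $\nu\in\{1,2,3,4\}$ is an explicit function of $N,r_1,r_2$. One has $\nu\ge3$ for $N\le4$ and $\nu=4$ for $N=4$. The solutions belong to four asymptotic types, and the condition for the existence of each type is sharp. For $N\ge4$ the number $\nu$ is optimal among radially decreasing solutions. For some exponents and masses with $N\ge5$ the positive solution is unique.
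\end{abstract}

\section{Introduction}

This paper deals with positive solutions $u=(u_1,u_2)\in H^1(\R^N)\times H^1(\R^N)$ of
\begin{equation}\label{sys}
\left\{\begin{aligned}
-\Delta u_1+\la_1u_1&=\mu_1u_1^{p_1-1}+\beta r_1u_1^{r_1-1}u_2^{r_2},\\
-\Delta u_2+\la_2u_2&=\mu_2u_2^{p_2-1}+\beta r_2u_1^{r_1}u_2^{r_2-1},
\end{aligned}\right.
\end{equation}
subject to
\begin{equation}\label{mass}
\int_{\R^N}u_1^2\,dx=a_1,\qquad\int_{\R^N}u_2^2\,dx=a_2 .
\end{equation}
The numbers $a_i,\mu_i,\beta>0$ and $r_1,r_2>1$ are given, while $\la_1,\la_2\in\R$ are part of the unknown. Such solutions describe standing waves of binary Bose--Einstein condensates with a fixed number of particles of each kind. They are critical points, under \eqref{mass}, of
\[
J(u)=\sum_{i=1}^2I_i(u_i)-\beta\int_{\R^N}|u_1|^{r_1}|u_2|^{r_2}dx,\qquad
I_i(v)=\frac12\|\nabla v\|_2^2-\frac{\mu_i}{p_i}\|v\|_{p_i}^{p_i}.
\]
Set
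\[
r=r_1+r_2,\qquad\ga=\frac N2(r-2),\qquad\ga_i=\frac N2(p_i-2).
\]
Under the dilation $u^t(x)=t^{N/2}u(tx)$ the kinetic term of $J$ is multiplied by $t^2$, and the other terms by $t^{\ga_1},t^{\ga_2},t^\ga$. When $\ga_1,\ga_2,\ga<2$ there is a global minimizer \cite{GJ0}. For $\ga_1,\ga_2,\ga>2$ we refer to \cite{BJ,BJS,JZZ,MS}. We are interested in the mixed cases
\begin{itemize}
\item[$(H_0)$] $N\ge1$, \ $2<p_1,p_2<2+\frac4N<r<2^*$;
\item[$(H_1)$] $N\ge1$, \ $2<r<2+\frac4N<p_1,p_2<2^*$.
\end{itemize}

These were introduced by Gou and Jeanjean \cite{GJ}, whose multipliers have the opposite sign. For small $\beta$ they found a local minimizer under $(H_0)$, and also under $(H_1)$ provided that
\begin{itemize}
\item[$(C_0)$] $N\le4$, \ or \ $N\ge5$ and $\min\{r_1,r_2\}\ge\ga$.
\end{itemize}
They found a second solution for $2\le N\le4$. Under $(H_0)$ they also did so for $N\ge5$ if $\max p_i\le r-\frac2N$ or $|p_1-p_2|\le\frac2N$, and they conjectured that $(H_0)$ alone suffices. Guo, He, Shuai and Zhong \cite{GHSZ} have since obtained two solutions, without these restrictions on $p_i$, in the critical analogue $r=2^*$, $N\ge3$, of $(H_0)$. They also proved uniqueness of the ground state for small $\beta$. In the critical analogue $p_1=p_2=2^*$ of $(H_1)$, a local minimizer was found in \cite{BLZ} and a second solution in \cite{ZZZ1}. The case $\ga_1<2<\ga_2$ is treated in \cite{BJ,LZ,ZZZ2}. Under $(H_1)$ we know of no earlier result giving a third positive solution, or a second one when $N=1$ or $N\ge5$.

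Let $\cS_\beta$ be the set of positive solutions of \eqref{sys}--\eqref{mass} whose components are radial and nonincreasing. For $N\le4$ every positive solution is a translate of an element of $\cS_\beta$, see Lemma \ref{sym}. Our first result settles the conjecture.

\begin{thm}\label{t1}
Let $a_1,a_2>0$ and assume $(H_0)$.
\begin{itemize}
\item[(i)] For $0<\beta\le\beta_0$, where $\beta_0$ is the explicit constant of \cite{GJ}, $\cS_\beta$ contains a solution with $J<0$ and a solution with $J>0$.
\item[(ii)] If $a_1/r_1=a_2/r_2$, then $\cS_\beta$ has exactly two elements for all small $\beta>0$.
\end{itemize}
\end{thm}

Our main results concern $(H_1)$. Let $w_i$ be the positive radial solution of $-\Delta w_i+\omega_iw_i=\mu_iw_i^{p_i-1}$ with $\|w_i\|_2^2=a_i$. Put $w=(w_1,w_2)$ and $\ell_i=I_i(w_i)$. For $\{i,j\}=\{1,2\}$ consider the condition
\begin{itemize}
\item[$(C_i)$] $r_j<4$ if $N=1$; \ $r_j\le2$ if $N=2$; \ $r_j<2$ if $N=3,4$; \ $r_i+\ga<2$ if $N\ge5$,
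\end{itemize}
and define
\[
\nu=1+\#\big\{k\in\{0,1,2\}:(C_k)\text{ holds}\big\}.
\]
Under $(H_1)$ we have $\nu\ge3$ if $N\le4$, and $\nu=4$ if $N=4$. In every dimension $\nu=4$ when $r_1,r_2$ are close to $1$. Moreover $\nu=1$ exactly when $(C_0)$ fails, because then $\ga>1$.

\begin{thm}\label{t2}
Let $a_1,a_2>0$ and assume $(H_1)$. For all small $\beta>0$ the set $\cS_\beta$ contains at least $\nu$ distinct solutions, namely:
\begin{itemize}
\item[(i)] if $(C_0)$ holds, the local minimizer of \cite{GJ}, which has $J<0$;
\item[(ii)] for each $i\in\{1,2\}$ such that $(C_i)$ holds, a solution with $0<J\le\ell_i$, which exists in the whole explicit range $0<\beta<\beta_1$ given by \eqref{beta1};
\item[(iii)] a solution which tends to $w$ in $H^1\times H^1$ as $\beta\to0$.
\end{itemize}
\end{thm}

Let $\beta_n\to0$ and $u^n\in\cS_{\beta_n}$. We say that $\{u^n\}$ is of
\begin{itemize}
\item \emph{type $0$} if $\|\nabla u^n\|_2\to0$ (under $(H_0)$: if $\|\nabla u^n\|_2\to\infty$);
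\item \emph{type $i\in\{1,2\}$} if $u_i^n\to w_i$ in $H^1$ and $\|\nabla u_j^n\|_2\to0$;
\item \emph{type $3$} if $u^n\to w$ in $H^1\times H^1$.
\end{itemize}
The next theorem shows that the three conditions are sharp.

\begin{thm}\label{t3}
Assume $(H_1)$. Every such sequence has a subsequence of type $0$, $1$, $2$ or $3$. The solutions in Theorem \ref{t2} (i), (ii), (iii) are of type $0$, $i$, $3$ respectively. Moreover:
\begin{itemize}
\item[(i)] if $i\in\{1,2\}$ and $(C_i)$ fails, type $i$ does not occur, whatever the masses;
\item[(ii)] if $(C_0)$ fails, say $N\ge5$ and $r_2<\ga$, there is $M>0$ such that type $0$ does not occur when $a_2>Ma_1$.
\end{itemize}
\end{thm}

\begin{thm}\label{t4}
Assume $(H_1)$.
\begin{itemize}
\item[(i)] Suppose that $(C_0)$ holds and $a_1/r_1=a_2/r_2$. If $N\ge4$, or if $N=3$ and $\min\{r_1,r_2\}+\ga\ge2$, then $\cS_\beta$ has exactly $\nu$ elements for all small $\beta>0$.
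\item[(ii)] If $N\ge5$, $r_2<\ga$ and $a_2>Ma_1$, then for all small $\beta>0$ problem \eqref{sys}--\eqref{mass} has exactly one positive solution up to translation.
\end{itemize}
\end{thm}

\begin{remark}
i) Thus, under $(H_1)$, two positive solutions exist for all masses and small $\beta$ if and only if $(C_0)$ holds. For $N\ge4$, $\nu$ is the largest number of elements of $\cS_\beta$ that can be guaranteed for all masses.

ii) We do not determine the exact number of solutions for a general mass ratio. Under $(H_1)$ it also remains open for $N\le2$, and for $N=3$ with $\min r_i+\ga<2$. For $N\ge5$ a solution with a vanishing multiplier is not always covered by Lemma \ref{sym}, and this is why we count in $\cS_\beta$.

iii) The condition $(C_1)$ for $N\ge5$ has a simple meaning. Far from the origin $u_1$ behaves like a multiple of $u_2^{r_2/(2-r_1)}$. Hence $u_2$ feels an effective nonlinearity $u_2^{q-1}$, where
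\begin{equation}\label{q}
q=\frac{2r_2}{2-r_1}.
\end{equation}
One checks that $q<2+\frac4N$ if and only if $r_1+\ga<2$, and that $q>2^*$ if and only if $r_2<\ga$.
\end{remark}

The solutions in Theorems \ref{t1}(i) and \ref{t2}(ii) with positive energy are minimizers of $\sup_tJ(u^t)$. As in \cite{MS,JZZ} we relax \eqref{mass} to inequalities. Under $(H_1)$ we minimize separately on the two sides of an energy barrier, and this produces two solutions. For $N\le4$ and $r_j\le2$ the test functions that exclude a vanishing component follow \cite{JZZ}. For $N\ge5$ we move a small part of the first mass to a large scale. The idea of lowering a level by adding mass comes from \cite{GJ}. The classification relies on a bound for the second moment of the potential energy that is independent of all coefficients. It is proved by differentiating the system, in the spirit of the work \cite{CC} on stable radial solutions.

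Section \ref{pre} contains preliminary results. Existence is proved in Section \ref{exi}, Theorem \ref{t3} in Section \ref{cla}, and the exact counts in Section \ref{uni}. The Appendix contains the proof of Lemma \ref{sym}.

\begin{notation}
Integrals are over $\R^N$ unless indicated, $B_R$ is the ball of radius $R$ about $0$, $\jx=1+|x|$, and $j$ is the index different from $i$. We write
\[
T_i=\|\nabla u_i\|_2^2,\quad T=T_1+T_2,\quad P_i=\mu_i\|u_i\|_{p_i}^{p_i},\quad F=\beta\int|u_1|^{r_1}|u_2|^{r_2},
\]
and $D=\{u\in H^1\times H^1:\|u_i\|_2^2\le a_i,\ i=1,2\}$. The right-hand sides of \eqref{sys} are $f_i(u)=\partial_iG(u)$, with $G(0)=0$, and $V_i(u)=f_i(u)/u_i$. We often omit the index $n$ and pass to subsequences without comment.
\end{notation}

\section{Preliminary results}\label{pre}

Solutions of \eqref{sys} satisfy the Nehari and Pohozaev identities
\begin{equation}\label{NP}
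T_i+\la_i\|u_i\|_2^2=P_i+r_iF,\qquad T=\frac{\ga_1}{p_1}P_1+\frac{\ga_2}{p_2}P_2+\ga F .
\end{equation}
Since $\ga_i<p_i$ and $\ga<r$, the quantities $T$, $\int G(u)$ and $\sum_i\la_i\|u_i\|_2^2$ are comparable, with constants depending only on $N$ and the exponents. If $u$ solves \eqref{sys}, then $u^t$ solves it with $(\la_i,\mu_i,\beta)$ replaced by $(t^2\la_i,t^{2-\ga_i}\mu_i,t^{2-\ga}\beta)$.

By the subcritical bootstrap, positive solutions are smooth and vanish at infinity. They are bounded in $C^1(\R^N)$ in terms of the coefficients, the multipliers and the $H^1$ norm. A radial nonincreasing $v\ge0$ satisfies $v(x)\le C\|v\|_2|x|^{-N/2}$. Consequently $H^1$-bounded sequences of such functions are precompact in $L^s$ for $2<s<2^*$ and every $N\ge1$.

\begin{lem}\label{scalar}
Let $\mu,a>0$ and $2<p<2^*$, $p\ne2+\frac4N$. There is exactly one pair $(\omega,v)$, with $v\in H^1$ positive and radial, such that $-\Delta v+\omega v=\mu v^{p-1}$ and $\|v\|_2^2=a$. We have $\omega>0$, and $v$ is an optimizer of the Gagliardo--Nirenberg inequality. If $\vp\in H^1$ is radial, $\tau\in\R$ and
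\[
-\Delta\vp+\omega\vp-\mu(p-1)v^{p-2}\vp+\tau v=0,\qquad\int v\vp=0,
\]
then $\vp=0$ and $\tau=0$.
\end{lem}
\begin{proof}
The first assertions follow from \cite{Kw,W} and scaling. The linearized operator has trivial radial kernel \cite{Kw,CGNT}, and it maps $\psi=x\cdot\nabla v+\frac2{p-2}v$ to $-2\omega v$. Hence $\vp=\frac\tau{2\omega}\psi$. It remains to note that $\int v\psi=(\frac2{p-2}-\frac N2)a\neq0$.
\end{proof}

The following is contained in \cite[Theorems 1.1(i), 1.2(i), and the proof of Lemma 3.1]{GJ}.

\begin{lem}\label{GJ}
Assume $(H_0)$, or $(H_1)$ and $(C_0)$. There are $\beta_0,\rho_0>0$ such that, for $0<\beta\le\beta_0$, we have $J\ge\rho_0/4$ on $D\cap\{T=\rho_0\}$, and $J$ has a negative minimum on $\{T<\rho_0\}$ under \eqref{mass}, attained at a positive solution.
\end{lem}

By Schwarz symmetrization this minimizer can be taken in $\cS_\beta$.

\begin{lem}\label{form}
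Let $u$ be a positive $H^1$ solution of \eqref{sys}. Then $\la_i\ge0$, and $\la_i>0$ if $N\le4$. Moreover
\begin{gather}
\int V_i(u)\vp^2\le\int|\nabla\vp|^2+\la_i\vp^2\qquad(\vp\in H^1),\label{FB}\\
\int_{B_\rho}V_i(u)\le C\rho^N(\la_i+\rho^{-2})\qquad(\rho>0).\label{FB2}
\end{gather}
\end{lem}
\begin{proof}
Testing the equation with $\vp^2/u_i$, $\vp\in C_c^\infty$, gives \eqref{FB}. Dilating $\vp$ gives $\la_i\ge0$ and \eqref{FB2}. If $\la_i=0$ then $u_i$ is superharmonic. For $N\le4$ there is no positive superharmonic function in $L^2$ \cite[Lemma A.2]{Ik}.
\end{proof}

When $r_i<2$ the nonlinearity is not Lipschitz. We deal with this as follows. Let $\theta_i=r_i-1$ if $r_i<2$, and $\theta_i=0$ otherwise. Put
\[
\Gamma(u)=\beta r_1r_2u_1^{r_1-1}u_2^{r_2-1},\qquad
A_i(u)=\mu_i(p_i-1)u_i^{p_i-2}+\mathbf 1_{\{r_i\ge2\}}\beta r_i(r_i-1)u_i^{r_i-2}u_j^{r_j}.
\]
For $u,v\in(0,\infty)^2$ with $u_i>v_i$, and $z_k=(u_k-v_k)^+$, we have
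\begin{equation}\label{diff}
f_i(u)-f_i(v)\le\theta_iV_i(v)z_i+A_i(u)z_i+\Gamma(u)z_j .
\end{equation}
Indeed, if $r_i<2$, write the difference of the coupling terms as $\beta r_i$ times
\[
(u_i^{r_i-1}-v_i^{r_i-1})v_j^{r_j}+u_i^{r_i-1}(u_j^{r_j}-v_j^{r_j}),
\]
and use the concavity of $s^{r_i-1}$ and the convexity of $s^{r_j}$. If $r_i\ge2$, use $(u_i^{r_i-1}-v_i^{r_i-1})u_j^{r_j}+v_i^{r_i-1}(u_j^{r_j}-v_j^{r_j})$ and convexity. Since $\theta_i<1$, the singular term in \eqref{diff} can be absorbed by means of \eqref{FB}. This gives the next lemma, which answers for $N\le4$ a question in \cite[Remark 1.4]{GJ}. For $C^1$ cooperative systems see \cite{BuSi}.

\begin{lem}\label{sym}
Let $u$ be a positive $H^1$ solution of \eqref{sys}. Assume that $\la_1,\la_2>0$, or that $(H_1)$ holds with $N\ge5$ and $\ga\ge1$. Then $u_1,u_2$ are radial and decreasing about a common point.
\end{lem}

\begin{lem}\label{est}
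Let $u\in\cS_\beta$. With $C$ depending only on $N$ and the exponents:
\begin{itemize}
\item[(i)] $\int|x|^2\big(G(u)+\la_1u_1^2+\la_2u_2^2\big)\le C(a_1+a_2)$;
\item[(ii)] if $N\ge5$, \ $\frac{N(N-4)}4a_i+\la_i\int|x|^2u_i^2\le\int|x|^2u_if_i(u)$;
\item[(iii)] for $0<s<t$, \ $\int_{B_s}G(u)\le C\sum_i\la_i\int_{B_t}u_i^2+CT/\log(t/s)$.
\end{itemize}
\end{lem}
\begin{proof}
For $\xi$ Lipschitz with compact support, testing with $u_i\xi^2$ gives
\begin{equation}\label{loc}
\int|\nabla(u_i\xi)|^2+\la_iu_i^2\xi^2=\int u_if_i\,\xi^2+u_i^2|\nabla\xi|^2 .
\end{equation}
On $\Pi=\{x_1>0\}$ the functions $v_i=-\partial_{x_1}u_i\ge0$ solve $-\Delta v_i+\la_iv_i=\sum_k\partial_kf_i\,v_k\ge0$, so they are positive. Multiply by $u_i^2\xi^2/v_i$, with $\xi\in C_c^\infty(\Pi)$, and use \eqref{loc}. We get
\[
\int\sum_k\partial_kf_i\,\frac{v_k}{v_i}u_i^2\xi^2\le\int u_if_i\,\xi^2+u_i^2|\nabla\xi|^2 .
\]
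Now sum over $i$. Since $\partial_2f_1=\partial_1f_2\ge0$ and $\frac{v_2}{v_1}u_1^2+\frac{v_1}{v_2}u_2^2\ge2u_1u_2$, it follows that
\[
\int\Big(\sum_i(p_i-2)\mu_iu_i^{p_i}+r(r-2)\beta u_1^{r_1}u_2^{r_2}\Big)\xi^2\le\int|u|^2|\nabla\xi|^2 .
\]
Let $\chi$ be a cut-off function equal to $1$ near $0$. By approximation we may take $\xi=x_1^+\chi(x/R)$. Letting $R\to\infty$ and using radial symmetry, we obtain the bound on $G$ in (i). Next take $\xi=|x|\chi(x/R)$ in \eqref{loc}. Dropping the gradient term completes the proof of (i). Estimating it by Hardy's inequality gives (ii), since $\frac{(N-2)^2}4-1=\frac{N(N-4)}4$.

For (iii) let $\rho=|x|$ and $E=\frac12|u'|^2-\frac12\sum\la_iu_i^2+G(u)$, so that $E'=-(N-1)|u'|^2/\rho$. If $N=1$ then $E\equiv0$, and (iii) follows. If $N\ge2$, the function $\mathcal P=\rho^NE+\frac{N-2}2\rho^{N-1}u\cdot u'$ satisfies
\[
\rho^{1-N}\mathcal P'=NG-\tfrac{N-2}2\,u\cdot f-\sum\la_iu_i^2\ge cG-\sum\la_iu_i^2,\qquad\mathcal P\le\rho^N(|u'|^2+G).
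\]
Integrate over $(0,\rho)$, and then average over $\rho\in(s,t)$ with respect to $d\rho/\rho$.
\end{proof}

\begin{lem}\label{tight}
Let $v_n\ge0$, $\Lambda_n\ge0$ and $s>N/4$. If $\Lambda_n\int|x|^2v_n^2\le C$ and $v_n\le C(\Lambda_n+|x|^{-2})^s$ for $|x|\ge1$, then $\sup_n\int_{|x|>R}v_n^2\to0$ as $R\to\infty$.
\end{lem}
\begin{proof}
For any $k>0$, the region $\Lambda_n|x|^2>k$ contributes at most $C/k$, and the remaining region at most $C(1+k)^{2s}R^{N-4s}$.
\end{proof}

\section{Proofs of Theorem \ref{t1}(i) and Theorem \ref{t2}}\label{exi}

Let $\mathcal O=\{F>0\}$ under $(H_0)$, and $\mathcal O=\{u\ne0\}$ under $(H_1)$. For $u\in\mathcal O$ we have $J(u^t)\to-\infty$ as $t\to\infty$, and we define
\[
\Phi(u)=\sup_{t>0}J(u^t),\qquad J(u^t)=\frac{t^2}2T-\sum_i\frac{t^{\ga_i}}{p_i}P_i-t^\ga F .
\]
The functional $\Phi$ is invariant under dilations and weakly lower semicontinuous along radial nonincreasing sequences. It does not increase under Schwarz symmetrization of $(|u_1|,|u_2|)$.

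\begin{lem}\label{fiber}
If $u\in\mathcal O$ and $\Phi(u)>0$, the supremum is attained at a unique point $t(u)$. If moreover $u\ge0$ is a local minimizer of $\Phi$ on $D$ and $t(u)=1$, then $u$ solves \eqref{sys} with $\la_i\ge0$ and $\la_i(a_i-\|u_i\|_2^2)=0$.
\end{lem}
\begin{proof}
Let $h(t)=J(u^t)$. The function
\[
h'(t)/t=T-\sum_i\frac{\ga_i}{p_i}t^{\ga_i-2}P_i-\ga t^{\ga-2}F
\]
has negative second derivative with respect to $\log t$. Hence $\{h'>0\}$ is an interval. Its right endpoint is the only maximum point of $h$, and $h''<0$ there. By the implicit function theorem $t(\cdot)$ and $\Phi$ are $C^1$ near $u$, and $\Phi'(u)=J'(u)$ if $t(u)=1$. The multiplier rule for inequality constraints gives the result.
\end{proof}

This concavity replaces \cite[Lemma 4.4]{GJ}, the source of the restrictions on $p_i$ in that paper. A related count of critical points appears in \cite{LZ}.

To add mass we use $(u\oplus v)_i=(u_i^2+v_i^2)^{1/2}$. This operation adds the masses and commutes with dilations. We have $T(u\oplus v)\le T(u)+T(v)$ by \cite[Theorem 7.8]{LL}, and clearly $P_i(u\oplus v)\ge P_i(u)+P_i(v)$. Also $F(u\oplus v)\ge F(u)+F(v)$, because for $x,y\in[0,1]$
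\[
x^{r_1/2}y^{r_2/2}+(1-x)^{r_1/2}(1-y)^{r_2/2}\le x^{r_1/r}y^{r_2/r}+(1-x)^{r_1/r}(1-y)^{r_2/r}\le1 .
\]
Thus
\begin{equation}\label{add}
J((u\oplus v)^t)\le J(u^t)+J(v^t)\qquad(t>0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}(i)]
Lemma \ref{GJ} gives the first solution. It also gives $c:=\inf_{D\cap\mathcal O}\Phi\ge\rho_0/4$. Take a radial nonincreasing minimizing sequence, dilated so that $F=1$. Since $J\le\Phi$ and $\ga_i<2$, the Gagliardo--Nirenberg inequality shows that it is bounded. Its weak limit $u$ has $F(u)=1$, so it is a minimizer.

Suppose that $\|u_1\|_2^2<a_1$. Choose $\zeta\in H^1$ with $\|\zeta\|_2^2=a_1-\|u_1\|_2^2$, and put $\tilde u=u\oplus(\zeta^s,0)\in D\cap\mathcal O$, with $0<s\le1$. Since $\ga>2$, there is $t_0$ independent of $s$ such that $t(\tilde u)\le t_0$. Since $\ga_1<2$, for small $s$ we have $I_1(\zeta^{st})<0$ for all $0<t\le t_0$. Then \eqref{add} gives $\Phi(\tilde u)<c$, a contradiction. The same argument applies to $u_2$, so \eqref{mass} holds. By Lemma \ref{fiber} and the maximum principle, $u^{t(u)}\in\cS_\beta$, and its energy is $c>0$.
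\end{proof}

In the rest of this section we assume $(H_1)$. Put $\sigma_i(u)=(P_i(u)/P_i(w))^{1/\ga_i}$, so that $\sigma_i(u^t)=t\sigma_i(u)$. As $w_i$ optimizes the Gagliardo--Nirenberg inequality, for $u\in D$ we have
\begin{equation}\label{GN}
T_i(u)\ge\sigma_i(u)^2T_i(w),\qquad I_i(u_i)\ge I_i(w_i^{\sigma_i(u)}).
\end{equation}
The function $t\mapsto I_i(w_i^t)$ increases from $0$ to $\ell_i$ on $[0,1]$ and decreases afterwards. Define $\vartheta_i\in(0,1)$ by $\frac1r=\frac{1-\vartheta_i}2+\frac{\vartheta_i}{p_i}$, and set
\begin{equation}\label{beta1}
K=\prod_{i=1}^2\Big(a_i^{(1-\vartheta_i)/2}\|w_i\|_{p_i}^{\vartheta_i}\Big)^{r_i},\qquad
\beta_1=\frac1K\min\Big\{\ell_1,\ell_2,\frac{\omega_1a_1}2,\frac{\omega_2a_2}2\Big\}.
\end{equation}
By H\"older's inequality, $F(u)\le\beta K$ if $u\in D$ and $\sigma_1(u),\sigma_2(u)\le1$. Let
\[
\Omega_i=\{u\in D:\sigma_j(u)<\sigma_i(u)\},\qquad c_i=\inf_{\Omega_i}\Phi .
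\]
The sets $\Omega_1,\Omega_2$ are disjoint, open in $D$, and invariant under dilation and symmetrization.

\begin{lem}\label{mixed}
Let $0<\beta<\beta_1$ and $i\in\{1,2\}$. Then $\ell_i-\beta K\le c_i\le\ell_i$. If $(C_i)$ holds, there is $u\in\cS_\beta\cap\Omega_i$ with $J(u)=c_i$.
\end{lem}
\begin{proof}
Let $i=1$. We have $c_1\le\Phi(w_1,0)=\ell_1$. Dilating an element of $\Omega_1$ so that $\sigma_1=1$ and using \eqref{GN}, we get $c_1\ge\ell_1-\beta K>0$.

Take a radial nonincreasing minimizing sequence with $\sigma_1=1$. Along it $P_1$, $P_2$ and $F$ are bounded and $J\le\Phi$, so it is bounded in $H^1\times H^1$. Its weak limit $u\in D$ satisfies $\sigma_1=1$, $\sigma_2\le1$ and $\Phi(u)\le c_1$. If $\sigma_2(u)=1$, then $J(u)\ge\ell_1+\ell_2-\beta K>\ell_1$, which is impossible. So $u\in\Omega_1$ is a minimizer. We dilate it so that $t(u)=1$ and apply Lemma \ref{fiber}. It remains to prove \eqref{mass}; positivity then follows from the maximum principle.

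\smallskip\noindent\emph{Case 1: $N\le4$.}
There are nonzero functions $v_k$ such that
\[
\|v_k\|_2^2\le a_2,\qquad\|\nabla v_k\|_2\to0,\qquad\|\nabla v_k\|_2^2=o\Big(\int_{B_1}|v_k|^{r_2}\Big).
\]
To see this, fix $\zeta\in C_c^\infty$ with $\zeta(0)\ne0$ and $\|\zeta\|_2^2\le a_2$. If $r_2<2$, take $v_k=\zeta/k$. If $N=1$ and $r_2<4$, take the dilation $v_k(x)=k^{-1/2}\zeta(x/k)$. If $N=2$ and $r_2=2$, take small multiples of functions $\zeta_k\in C_c^\infty$ with $\zeta_k=1$ on $B_1$ and $\|\nabla\zeta_k\|_2\to0$.

For large $k$ we have $(w_1,v_k)\in\Omega_1$ and
\[
J((w_1,v_k)^t)\le I_1(w_1^t)+\frac{t^2}2\|\nabla v_k\|_2^2-c\beta t^\ga\int_{B_1}|v_k|^{r_2}.
\]
Considering separately $t\in[\frac12,2]$ and $t\notin[\frac12,2]$, we find $c_1<\ell_1$. Since $\Phi(u_1,0)\ge\ell_1$ by \eqref{GN}, we have $u_2\neq0$. So $u$ is positive. Lemma \ref{form} gives $\la_1,\la_2>0$, and \eqref{mass} follows.

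\smallskip\noindent\emph{Case 2: $N\ge5$.}
Here $r_1+\ga<2$, so $\ga<1<r_1$. Suppose that $\la_1=0$. Then \eqref{NP} gives $T_1\ge P_1$ and $T_2<\frac{\ga_2}{p_2}P_2$. By \eqref{GN} the last inequality yields $\sigma_2^2T_2(w)<\sigma_2^{\ga_2}T_2(w)$. Hence $\sigma_1>\sigma_2>1$. For $t=1/\sigma_1$ we obtain
\[
T_1(u^t)\ge\sigma_1^{\ga_1-2}P_1(w)\ge P_1(w)=T_1(w)+\omega_1a_1 .
\]
Thus $c_1\ge J(u^t)\ge\ell_1+\frac12\omega_1a_1-\beta K>\ell_1$, a contradiction. So $\la_1>0$ and $\|u_1\|_2^2=a_1$.

Suppose now that $m=a_2-\|u_2\|_2^2>0$. Fix $\zeta\in H^1$ with $\|\zeta\|_2=1$. For small $s>0$ put
\[
\hat u=\big(\sqrt{1-s^2/a_1}\,u_1,\ u_2\big),\qquad v=\big(s\zeta^s,\ \sqrt m\,\zeta^s\big),\qquad\tilde u=\hat u\oplus v\in D .
\]
As $s\to0$ we have $\tilde u_i\to u_i$ in $L^{p_i}$, so $\tilde u\in\Omega_1$. Since $T(\tilde u)$ is bounded, $P_1(\tilde u)$ is bounded below and $\Phi(\tilde u)\ge c_1>0$, the point $t(\tilde u)$ stays in a compact subset of $(0,\infty)$. On this set
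\[
J(\hat u^t)\le J(u^t)+Cs^2,\qquad J(v^t)\le Cs^2-c\beta s^{r_1+\ga}.
\]
As $r_1+\ga<2$, \eqref{add} gives $\Phi(\tilde u)<c_1$ for small $s$. This contradiction proves \eqref{mass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Parts (i) and (ii) are Lemmas \ref{GJ} and \ref{mixed}. For (iii), let $X_m$ be the Banach space of radial continuous functions $v$ with $\jx^mv$ bounded, and let $X=X_N\subset L^2$. The operator $R_\la=(-\Delta+\la)^{-1}$, $\la>0$, is a convolution with an integrable, exponentially decaying kernel. It is therefore compact from $X_m$ to $X$ for $m>N$, and it depends smoothly on $\la$. On $X^2\times(0,\infty)^2$ define
\begin{align*}
\Psi(u,\la)&=\big(u_i-\mu_iR_{\la_i}[(u_i^+)^{p_i-1}],\ \|u_i\|_2^2-a_i\big)_{i=1,2},\\
\mathcal K(u,\la)&=\big(r_iR_{\la_i}[(u_i^+)^{r_i-1}(u_j^+)^{r_j}],\ 0\big)_{i=1,2}.
\end{align*}
The map $\Psi$ is $C^1$ and vanishes at $(w,\omega)$, where $\omega=(\omega_1,\omega_2)$. Its derivative there is a compact perturbation of the identity, and it is injective by Lemma \ref{scalar}. So $\Psi$ is a local diffeomorphism. The map $\mathcal K$ is continuous and compact near $(w,\omega)$.

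By Schauder's theorem, for small $\beta$ the map $\Psi^{-1}\circ\beta\mathcal K$ has a fixed point at distance $O(\beta)$ from $(w,\omega)$. This is a positive solution with positive multipliers, so it lies in $\cS_\beta$ by Lemma \ref{sym}. By the equations it tends to $w$ in $H^1\times H^1$, and its energy tends to $\ell_1+\ell_2$. The solutions are distinct because of their energies and because $\Omega_1\cap\Omega_2=\emptyset$.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{cla}

\begin{lem}\label{comp}
Let $u^n$ be positive, radial, nonincreasing solutions of \eqref{sys}--\eqref{mass} with arbitrary positive coefficients $\mu_1^n,\mu_2^n,\beta^n$, and with $T(u^n)=1$. Along a subsequence, $\la_i^n\to\la_i\ge0$, $u^n\rightharpoonup U\neq0$, $\nabla u^n\to\nabla U$ in $L^2$, and $\la_i(a_i-\|U_i\|_2^2)=0$. Moreover, one of the following holds.
\begin{itemize}
\item[(a)] $U_1,U_2>0$, all coefficients converge, and $U$ solves the limiting system.
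\item[(b)] $U_j=0$ for one index $j$, $\mu_i^n\to\bar\mu_i>0$, and $-\Delta U_i+\la_iU_i=\bar\mu_iU_i^{p_i-1}$.
\end{itemize}
\end{lem}
\begin{proof}
By \eqref{NP} the numbers $\la_i^n$, $P_i$ and $F$ are bounded. Let $U$ be the weak limit. Lemma \ref{est}(i), and Lemma \ref{est}(iii) with $t=\sqrt s$, show that the integral of $G(u^n)$ outside the annulus $A=B_R\setminus B_s$ is small, uniformly in $n$, when $s$ is small and $R$ is large.

Suppose that $U_j=0$. Then $u_j^n(s)\to0$ by monotonicity, and \eqref{FB2} gives
\[
\int_Au_j^nf_j(u^n)\le u_j^n(s)^2\int_{B_R}V_j(u^n)\to0 .
\]
Hence $P_j+F\to0$, and so $T_j+\la_j^na_j\to0$. In particular $U\ne0$.

If $U_i\neq0$, the bound on $P_i$ shows that $\mu_i^n$ is bounded. If both components are nonzero, the bound on $F$ shows that $\beta^n$ is bounded, and passing to the limit gives (a). If $U_j=0$, the coupling term in the $i$-th equation, tested with $\vp$, is at most $(r_iF)^{1/2}(\int V_i\vp^2)^{1/2}$. This tends to $0$ by \eqref{FB}, which gives (b). Finally, comparing the Nehari identities for $u^n$ and $U$, we get
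\[
T_i(u^n)+\la_i^na_i\to T_i(U)+\la_i\|U_i\|_2^2 .
\]
The remaining assertions follow by lower semicontinuity.
\end{proof}

\begin{lem}\label{types}
Assume $(H_0)$ or $(H_1)$, and let $\beta_n\to0$, $u^n\in\cS_{\beta_n}$. A subsequence is of type $0$, $1$, $2$ or $3$. Types $1$ and $2$ do not occur under $(H_0)$.

For type $0$, put $s_n=\beta_n^{1/(2-\ga)}$. Then $(u^n)^{1/s_n}$ solves \eqref{sys} with $\beta=1$ and with coefficients $\mu_i^n\to0$. A subsequence converges, in the sense of Lemma \ref{comp}, to a positive solution $U$ of \eqref{sys} with $\mu_1=\mu_2=0$ and $\beta=1$.
\end{lem}
\begin{proof}
Let $t_n=T(u^n)^{1/2}$, and apply Lemma \ref{comp} to $(u^n)^{1/t_n}$. Its coefficients are $\mu_it_n^{\ga_i-2}$ and $\beta_nt_n^{\ga-2}$. At least one of the sequences $t_n^{\ga_i-2}$ is bounded, and $\ga_1-2$, $\ga_2-2$ have the same sign. So either $t_n^{\ga_i-2}\to0$ for both $i$, or $t_n\to t\in(0,\infty)$.

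In the first case the sequence is of type $0$. Alternative (a) must hold, and the limit of $\beta_nt_n^{\ga-2}=(t_n/s_n)^{\ga-2}$ is positive because $U\ne0$. This gives the last assertion.

In the second case the coupling coefficient tends to $0$. Each nonzero component of the limit solves a scalar equation. It therefore has a positive multiplier and full mass, and Lemma \ref{scalar} gives $u_i^n\to w_i$ in $H^1$. So the type is $1$, $2$ or $3$.

Under $(H_0)$, \eqref{FB2} gives $u_i^n\le C(\la_i^n+|x|^{-2})^{1/(p_i-2)}$, and $1/(p_i-2)>N/4$. By Lemmas \ref{est}(i) and \ref{tight} no mass escapes to infinity, so neither component tends weakly to $0$.
\end{proof}

From now on in this section we assume $(H_1)$. For a sequence of type $1$ we have $\la_1\to\omega_1$ and $\la_2\to0$. The sequence is bounded in $C^1$, and $\|u_2\|_\infty\to0$. Lemma \ref{est}(i) and monotonicity give
\begin{equation}\label{decay}
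\int|x|^2u_1^2\le C,\qquad u_1\le C\jx^{-\frac N2-1},\qquad u_2\le C\jx^{-\frac N2},\qquad u_2^{p_2-2}\le o(1)\jx^{-2}.
\end{equation}
Also $P_2\le CT_2^{\ga_2/2}=o(T_2)$, so \eqref{NP} yields
\begin{equation}\label{T2}
T_2\le CF .
\end{equation}

\begin{lem}\label{no1}
If there is a sequence of type $1$, then $(C_1)$ holds.
\end{lem}
\begin{proof}
Suppose that $(C_1)$ fails; then $N\ne4$. Let first $N\le3$. By \eqref{decay},
\[
F\le C\beta\int\jx^{-(N+2)r_1/2}u_2^{r_2}.
\]
We claim that the integral is at most $CT_2$.
\begin{itemize}
\item If $N=1$ and $r_2\ge4$, the weight is integrable and $\|u_2\|_\infty^4\le Ca_2T_2$.
\item If $N=2$ and $r_2>2$, the weight lies in $L^1\cap L^\infty$, and for large $s$ we have $\|u_2\|_s^{r_2}\le CT_2^{r_2(s-2)/(2s)}\le CT_2$.
\item If $N=3$ and $r_2\ge2$, the weight is at most $|x|^{-2}$ and Hardy's inequality applies.
\end{itemize}
So \eqref{T2} gives $T_2\le C\beta T_2$, which is absurd for small $\beta$.

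Let now $N\ge5$ and $r_1+\ga\ge2$. Then $r_1<2$, and the exponent \eqref{q} satisfies $q\ge2+\frac4N$. Hence $|x|^2u_2^{q-2}\le C$. By Lemma \ref{est}(ii), H\"older's inequality and \eqref{decay},
\[
\frac{N(N-4)}4a_2\le\mu_2\int|x|^2u_2^{p_2}+\beta r_2\Big(\int|x|^2u_1^2\Big)^{\frac{r_1}2}\Big(\int|x|^2u_2^q\Big)^{1-\frac{r_1}2}\to0,
\]
a contradiction.
\end{proof}

\begin{lem}\label{no0}
Let $N\ge5$ and $r_2<\ga$. There is $M>0$ such that no sequence of type $0$ exists when $a_2>Ma_1$.
\end{lem}
\begin{proof}
Suppose not. Given a sequence of type $0$, multiply it by $a_1^{-1/2}$ and dilate it so that $T=1$. By Lemma \ref{types} the new self-interaction coefficients tend to $0$ and the new coupling coefficient is bounded. So the sequence is bounded in $L^\infty$, and $\jx^2u_i^{p_i-2}\le C$. A diagonal choice now gives positive radial nonincreasing solutions, with varying coefficients still denoted by $\mu_i,\beta$, such that
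\[
T=1,\qquad\|u_1\|_2^2=1,\qquad m:=\|u_2\|_2^2\to\infty,\qquad\mu_i\int\jx^2u_i^{p_i}\to0 .
\]
By \eqref{NP}, $\la_1\le C$, $\la_2\to0$, $F\to1/\ga$ and $T_2\le r_2F+o(1)$. Since $r_2<\ga$, we get $T_1\ge c>0$.

\smallskip\noindent\emph{Step 1: $\beta\int_{B_{2R}}u_1^{r_1}u_2^{r_2}\ge c$ for some fixed $R$.}
The function $y=-u_1'/u_1\ge0$ satisfies $y'\ge y^2-(N-1)y/\rho-\la_1$. It does not blow up at a finite radius, so $y\le\sqrt{\la_1}+(N-1)/\rho$. For $R\ge1$ an integration by parts gives
\[
\int_{|x|>R}|\nabla u_1|^2\le C\int_R^\infty(-u_1^2)'\rho^{N-1}d\rho\le\frac CR .
\]
By \eqref{loc}, $\int_{B_R}|\nabla u_1|^2\le\int_{B_{2R}}u_1f_1+CR^{-2}$. As $T_1\ge c$, the claim follows for large $R$.

\smallskip\noindent\emph{Step 2: $\la_1\ge c$ and $\beta\le C$.}
By Hardy's inequality $\int_{B_t}u_i^2\le Ct^2$. So Lemma \ref{est}(iii) reads
\[
\int_{B_s}G\le C(\la_1+\la_2)t^2+\frac C{\log(t/s)} .
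\]
Taking $s=2R$ and $t$ large, we get $\la_1\ge c$ from Step 1. Taking $t=\sqrt s$ small, we find a fixed $s>0$ such that $\beta\int_{B_{2R}\setminus B_s}u_1^{r_1}u_2^{r_2}\ge c$. For $i=1,2$ this quantity is at most $u_i(s)^2\int_{B_{2R}}V_i\le Cu_i(s)^2$. Hence $u_1,u_2\ge c$ on $B_s$, and the bound on $F$ gives $\beta\le C$.

\smallskip\noindent\emph{Step 3.}
Let $Y=\beta\int|x|^2u_1^{r_1}u_2^{r_2}$, which is finite by Lemma \ref{est}(i). By Lemma \ref{est}(ii) and Step 2,
\[
m+\int|x|^2u_1^2\le C(Y+1).
\]
Young's inequality gives $\beta u_1^{r_1}u_2^{r_2}\le\eps u_1^2+C_\eps u_2^q$. Since $T=1$, we have $u_2\le C|x|^{1-N/2}$. As $q>2^*$, it follows that $|x|^2u_2^{q-2}\le C|x|^{-\delta}$ for some $\delta>0$. Splitting $Y$ at a radius $\rho$, we obtain
\[
Y\le\rho^2F+C(\eps+C_\eps\rho^{-\delta})(Y+1).
\]
Choosing $\eps$ small and then $\rho$ large, we see that $Y$ is bounded. Then $m$ is bounded, a contradiction.
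\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
In view of Lemmas \ref{types}, \ref{no1} and \ref{no0}, we only have to identify the types in Theorem \ref{t2}. For types $0,1,2,3$ the energy tends to $0,\ell_1,\ell_2,\ell_1+\ell_2$ respectively. So the local minimizer is of type $0$. The solution of Lemma \ref{mixed} has energy tending to $\ell_i$ and satisfies $\sigma_j<\sigma_i$, so it is of type $i$.
\end{proof}

\section{Proofs of Theorem \ref{t1}(ii) and Theorem \ref{t4}}\label{uni}

\begin{lem}\label{coerc}
Let $u,v\in\cS_\beta$, $\vp=u-v$ and $\underline\la_i=\min\{\la_i(u),\la_i(v)\}$. Then
\[
\frac{1-\theta_i}2\int|\nabla\vp_i|^2+\underline\la_i\vp_i^2\le\int\big(A_i(u)+A_i(v)\big)\vp_i^2+\big(\Gamma(u)+\Gamma(v)\big)|\vp_1\vp_2| .
\]
\end{lem}
\begin{proof}
We may assume that $\tau=\la_i(u)-\la_i(v)\ge0$. Denote the right-hand side by $\mathcal R$. Test the difference of the $i$-th equations with $\vp_i^+$ and with $\vp_i^-$. By \eqref{diff} and \eqref{FB},
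\begin{align*}
(1-\theta_i)\int\big(|\nabla\vp_i^+|^2+\la_i(v)(\vp_i^+)^2\big)+\tau\int u_i\vp_i^+&\le\mathcal R^+,\\
(1-\theta_i)\int\big(|\nabla\vp_i^-|^2+\la_i(u)(\vp_i^-)^2\big)-\tau\int v_i\vp_i^-&\le\mathcal R^-,
\end{align*}
where $\mathcal R^\pm\ge0$ and $\mathcal R^++\mathcal R^-\le\mathcal R$. The masses are equal, so
\[
\int v_i\vp_i^-\le\int(u_i+v_i)\vp_i^-=\int(u_i+v_i)\vp_i^+\le2\int u_i\vp_i^+ .
\]
Add twice the first inequality to the second.
\end{proof}

\begin{lem}\label{u30}
Assume $(H_0)$ or $(H_1)$. Let $u^n,v^n\in\cS_{\beta_n}$ be both of type $3$, or both of type $0$ with $a_1/r_1=a_2/r_2$. Then $u^n=v^n$ for large $n$.
\end{lem}
\begin{proof}
For type $0$ we first dilate as in Lemma \ref{types} and identify the limit $U$, by comparing the components as in \cite{QS}. The functions $Z_i=U_i/\sqrt{r_i}$ solve
\[
-\Delta Z_i+\la_iZ_i=U_1^{r_1}U_2^{r_2}/Z_i .
\]
Say $\la_1\ge\la_2$; then $\la_1>0$ by \eqref{NP}. Testing the difference of the two equations with $(Z_1-Z_2)^+$ gives $Z_1\le Z_2$. On the other hand $\|Z_1\|_2^2=a_1/r_1=a_2/r_2\ge\|Z_2\|_2^2$. So $Z_1=Z_2=:Z$ and $\la_1=\la_2=:\la$, and
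\[
-\Delta Z+\la Z=bZ^{r-1},\qquad b=r_1^{r_1/2}r_2^{r_2/2},\qquad\|Z\|_2^2=a_1/r_1 .
\]
By Lemma \ref{scalar}, $(\la,Z)$ is uniquely determined.

Thus, for either type, $u^n$ and $v^n$ converge in $H^1\times H^1$ and uniformly to the same positive limit $U$, and their multipliers have the same positive limits. Suppose that $\eps=\|u-v\|_{H^1}>0$ along a subsequence. Put $\vp=(u-v)/\eps$ and $\tau_i=(\la_i(u)-\la_i(v))/\eps$. Then
\begin{equation}\label{lin}
-\Delta\vp_i+\la_i(v)\vp_i+\tau_iu_i=\frac{f_i(u)-f_i(v)}\eps,\qquad\int(u_i+v_i)\vp_i=0 .
\end{equation}
As $f$ is smooth on $(0,\infty)^2$, testing with a fixed nonnegative function in $C_c^\infty$ shows that $\tau_i$ is bounded. The weak limit $\bar\vp$ of $\vp$ solves the system linearized at $U$, with additional terms $\bar\tau_iU_i$, and $\int U_i\bar\vp_i=0$.

For type $3$ this system decouples, and $\bar\vp=0$ by Lemma \ref{scalar}. For type $0$ we have $\partial_kf_i(U)=bZ^{r-2}(\sqrt{r_ir_k}-\delta_{ik})$. The component of $\bar\vp$ along $(\sqrt{r_1},\sqrt{r_2})$ vanishes by Lemma \ref{scalar}. The orthogonal component $\psi$ satisfies $(-\Delta+\la+bZ^{r-2})\psi\in\R Z$ and $\int Z\psi=0$, so it vanishes too.

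Hence $\vp\to0$ in $L^2_{loc}$. The weights $A_i$ and $\Gamma$ are bounded and uniformly small at infinity. Lemma \ref{coerc} now gives $\|\vp\|_{H^1}\to0$, a contradiction.
\end{proof}

For type $1$ we need the profile of the second component when the effective nonlinearity is mass-subcritical.

\begin{lem}\label{profile}
Assume $(H_1)$, $N\ge4$ and $\eta:=2-r_1-\ga>0$. For a sequence of type $1$ put
\[
L=\beta^{-1/\eta},\qquad U_1(y)=L^{\frac N2+1}u_1(Ly),\qquad U_2(y)=L^{\frac N2}u_2(Ly),\qquad\Lambda=L^2\la_2 .
\]
Let $(\bar\Lambda,U)$ be the pair given by Lemma \ref{scalar} for
\[
-\Delta U+\bar\Lambda U=\kappa U^{q-1},\qquad\|U\|_2^2=a_2,\qquad\kappa=r_2(r_1/\omega_1)^{r_1/(2-r_1)},
\]
and let $W=(r_1U^{r_2}/\omega_1)^{1/(2-r_1)}$. Then $\Lambda\to\bar\Lambda$, $U_2\to U$ in $L^2$, and $(U_1,U_2)\to(W,U)$ locally uniformly in $\R^N\setminus\{0\}$.
\end{lem}
\begin{proof}
Note that $r_1,r_2<2$, $\eta<1$ and $2<q<2+\frac4N$. Since $\beta L^\eta=1$, the system becomes
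\begin{equation}\label{far}
\begin{aligned}
-L^{-2}\Delta U_1+\la_1U_1&=\mu_1u_1(Ly)^{p_1-2}U_1+r_1U_1^{r_1-1}U_2^{r_2},\\
-\Delta U_2+\Lambda U_2&=\mu_2L^2u_2(Ly)^{p_2-2}U_2+r_2U_1^{r_1}U_2^{r_2-1}=:g .
\end{aligned}
\end{equation}
By \eqref{decay}, $U_1\le C|y|^{-N/2-1}$ and $U_2\le C|y|^{-N/2}$. Also $u_1(Ly)^{p_1-2}$ and $L^2u_2(Ly)^{p_2-2}$ tend to $0$ locally uniformly in $y\ne0$.

We first exclude concentration at $y=0$. By \eqref{T2}, $T_2\le C\beta$. Interpolating between $L^{2^*}$ and the $C^1$ bound, we get $\|u_2\|_\infty^{p_2-2-4/N}\le CL^{-\delta}$ for some $\delta\in(0,\eta]$. Hence $u_2^{p_2-1}\le CL^{-\delta}|x|^{\delta-N/2-2}$, and
\[
g\le C(|y|^\delta+|y|^\eta)|y|^{-\frac N2-2}.
\]
For $N\ge4$ both $\frac N2+2-\delta$ and $\frac N2+2-\eta$ lie in $(2,N)$. Therefore
\[
U_2\le(-\Delta)^{-1}g\le C(|y|^\delta+|y|^\eta)|y|^{-\frac N2},
\]
and the mass of $U_2$ near $0$ is uniformly small. Lemma \ref{est}(i) gives $\Lambda\int|y|^2U_2^2\le C$, so $\Lambda$ is bounded.

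Next, $\beta u_2^{r-2}\le CV_1^{r_1/2}V_2^{1-r_1/2}$ pointwise. Integrating over $B_{L|y|}$ and using H\"older's inequality and \eqref{FB2}, we find
\[
U_2^{r-2}\le C(\Lambda+|y|^{-2})^{1-r_1/2}\qquad(|y|\ge1).
\]
Lemma \ref{tight} applies, because $2-r_1>\ga$. So along a subsequence $\Lambda\to\bar\Lambda$, and $U_2$ converges in $L^2$ and locally uniformly away from $0$ to some $U$ of mass $a_2$. By the maximum principle $U>0$.

By Helly's theorem $U_1$ converges pointwise in $\R^N\setminus\{0\}$ to some $W$. From \eqref{FB} and Fatou's lemma, $W^{r_1-2}U^{r_2}$ is locally integrable away from $0$, so $W>0$. The first equation in \eqref{far} then gives $\omega_1W^{2-r_1}=r_1U^{r_2}$. The limit being continuous, the convergence of the monotone functions $U_1$ is locally uniform.

By dominated convergence in the second equation, $-\Delta U+\bar\Lambda U=\kappa U^{q-1}$ in $\mathcal D'(\R^N)$. Since $U\in L^2$ and $q-2<4/N$, a bootstrap gives $U\in H^2\cap L^\infty$. Lemma \ref{scalar} identifies the limit, so the whole sequence converges.
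\end{proof}

\begin{lem}\label{u1}
Assume $(H_1)$ and $(C_1)$. Let $N\ge4$, or $N=3$ and $r_1+\ga\ge2$. If $u^n,v^n\in\cS_{\beta_n}$ are both of type $1$, then $u^n=v^n$ for large $n$.
\end{lem}
\begin{proof}
Suppose not. Let $\eta=2-r_1-\ga$. Put $d=0$ if $\eta\le0$, and $d=L^{-2}$ if $\eta>0$, with $L$ as in Lemma \ref{profile}. In both cases $d\le C\underline\la_2$. Define $\vp=(u-v)/\eps$, where $\eps>0$ is chosen so that
\begin{equation}\label{norm}
\|\vp_1\|_{H^1}^2+\|\nabla\vp_2\|_2^2+d\|\vp_2\|_2^2=1 .
\end{equation}
As $N\ge3$, $\vp_2$ is bounded in $L^2_{loc}$. In \eqref{lin} with $i=1$ the coupling contributes $O(\beta)(|\vp_1|+|\vp_2|)$ on compact sets. As in Lemma \ref{u30}, it follows that $\tau_1$ is bounded and $\vp_1\rightharpoonup0$ in $H^1$. So the term with $A_1$ in Lemma \ref{coerc} tends to $0$. Since $r_2<2$, the term with $A_2$ tends to $0$ by \eqref{decay} and Hardy's inequality.

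Again by \eqref{decay}, $\Gamma(u)+\Gamma(v)\le C\beta\jx^{\eta-1}$. We therefore reach a contradiction with \eqref{norm} once we prove that
\begin{equation}\label{cross}
\beta\int\jx^{\eta-1}|\vp_1\vp_2|\to0 .
\end{equation}
If $\eta\le0$, this follows from Hardy's inequality.

Let $\eta>0$, and put $\psi_1(y)=L^{N/2}\vp_1(Ly)$ and $\psi_2(y)=L^{N/2-1}\vp_2(Ly)$. By \eqref{norm}, $\psi_1$ is bounded in $L^2$ and $\psi_2$ is bounded in $H^1$. Let $\bar\psi_1,\bar\psi_2$ be their weak limits. Each $\psi_i$ is the difference of the functions $U_i$ associated with $u$ and $v$, divided by $L\eps$.

Subtract the two systems \eqref{far}, divide by $L\eps$, and pass to the limit in $\mathcal D'(\R^N\setminus\{0\})$ using Lemma \ref{profile}. In the first equation the difference of the multipliers contributes $\tau_1U_1/L\to0$, and we obtain
\[
(2-r_1)\,\bar\psi_1/W=r_2\,\bar\psi_2/U .
\]
In the second equation, a fixed nonnegative test function shows that the normalized difference of the multipliers is bounded. With $\bar\tau$ its limit, we obtain
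\[
-\Delta\bar\psi_2+\bar\Lambda\bar\psi_2+\bar\tau U=\kappa U^{q-1}\Big((r_2-1)\frac{\bar\psi_2}U+r_1\frac{\bar\psi_1}W\Big)=\kappa(q-1)U^{q-2}\bar\psi_2 .
\]
This holds on all of $\R^N$, since $\bar\psi_2\in H^1$ and a point has zero capacity. The equality of the masses gives $\int U\bar\psi_2=0$. So $\bar\psi_2=0$ by Lemma \ref{scalar}.

As $0<\eta<1$, Hardy's inequality and Rellich's theorem now give $|y|^{\eta-1}\psi_2\to0$ in $L^2$. The quantity in \eqref{cross} is at most $\int|y|^{\eta-1}|\psi_1\psi_2|\,dy$, so it tends to $0$.
\end{proof}

\begin{proof}[Proofs of Theorem \ref{t1}(ii) and Theorem \ref{t4}]
The lower bounds were proved in Section \ref{exi}. By Lemmas \ref{types}, \ref{no1} and \ref{no0}, the number of possible types is $2$ in Theorem \ref{t1}(ii), $\nu$ in Theorem \ref{t4}(i), and $1$ in Theorem \ref{t4}(ii). Suppose that $\cS_{\beta_n}$ had more elements than that, for some $\beta_n\to0$. Along a subsequence, two sequences of distinct solutions would then have the same type. This contradicts Lemma \ref{u30}, Lemma \ref{u1}, or the version of Lemma \ref{u1} with the indices exchanged. Finally, in Theorem \ref{t4}(ii) we have $\ga>r_2>1$, so every positive solution is a translate of an element of $\cS_\beta$ by Lemma \ref{sym}.
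\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{sym}]
We use moving planes in integral form. For $z\in H^1\times H^1$ put
\[
\|z\|_*^2=\sum_i\int|\nabla z_i|^2+\la_iz_i^2,\qquad\mathcal Q(z)=\sum_iA_i(u)z_i^2+2\Gamma(u)|z_1z_2| .
\]
We claim that for each $\eps>0$ there are $R,\delta>0$ such that
\begin{equation}\label{small}
\int_E\mathcal Q(z)\le\eps\|z\|_*^2\qquad\text{whenever }|E\cap B_R|<\delta .
\end{equation}
If $\la_1,\la_2>0$, this follows from Sobolev's inequality, since $A_i(u)$ and $\Gamma(u)$ are bounded and vanish at infinity. In the other case we may assume that $\la_1>0$, by \eqref{NP}. Here $r_i<2$, $\ga_i>2$, $\ga\ge1$ and $u\in L^2\cap L^\infty$. Hence $A_i(u)\in L^{N/2}$ and $\Gamma(u)\in L^N$. Then \eqref{small} follows from H\"older's inequality, since $\|z\|_*$ controls $\|z_1\|_2$, $\|z_1\|_{2^*}$ and $\|z_2\|_{2^*}$.

Fix a unit vector $e$. Let $\Sigma_s=\{x\cdot e>s\}$, and let $\bar u$ be the reflection of $u$ in $\partial\Sigma_s$. Put $z_i=(u_i-\bar u_i)^+\mathbf 1_{\Sigma_s}$ and $E_s=\{z\ne0\}$. Test the difference of the equations with $z_i$, and use \eqref{diff} together with \eqref{FB} for $\bar u$. This gives
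\[
(1-\max_i\theta_i)\|z\|_*^2\le\int_{E_s}\mathcal Q(z).
\]
By \eqref{small}, with suitable $R$ and $\delta$, we have $z=0$ whenever $|E_s\cap B_R|<\delta$. In particular $z=0$ for $s\ge R$.

Let $s_0$ be the least number such that $z=0$ for all $s\ge s_0$. It is finite because $u$ is positive and vanishes at infinity. For $s\ge s_0$ we have
\[
(-\Delta+\la_i)(\bar u_i-u_i)=f_i(\bar u)-f_i(u)\ge0\qquad\text{in }\Sigma_s .
\]
Each $f_i$ is strictly increasing in both variables. By the strong maximum principle, either $\bar u=u$, or $\bar u_i>u_i$ in $\Sigma_s$ for both $i$. If the second alternative held at $s_0$, then $|E_s\cap B_R|\to0$ as $s\to s_0$, contradicting the definition of $s_0$.

So $u$ is symmetric about $\partial\Sigma_{s_0}$. It has no other parallel plane of symmetry, since it is not periodic. Hence both components decrease strictly in the direction $e$ on $\Sigma_{s_0}$, and $\partial\Sigma_{s_0}$ contains every maximum point of $u_1$. Since $e$ is arbitrary, the lemma follows.
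\end{proof}

\end{document}
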